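# Global stabilization of continuous-wave output in semiconductor lasers by time-delayed feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Control of continuous-wave (cw) emission by a Fabry-Perot resonator is analyzed in the full nonlinear modified Lang-Kobayashi model. For this model only local stabilization was known, accompanied by delay-induced multistability. We prove that in an open range of control parameters every solution converges to a steady state, and that cw emission attracts an open dense set of initial states. No current ramp is needed. The result holds for every linewidth enhancement factor, every current above threshold, and every positive Lipschitz gain function, provided that the ratio of carrier to photon lifetime exceeds a constant times the squared maximal gain slope. For feedback phases with nonnegative cosine this order is optimal. At phases near $\pi$, linear stabilization is possible for every lifetime ratio and every strength of the instability.

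## I. Introduction

Time-delayed feedback [1] and its extension to multiple delays [2] stabilize a target state by a force that vanishes on that state. In optics, a Fabry-Perot (FP) resonator generates this force, and it has been used to suppress the pulsations of a multisection laser [3].

Dahms, Hövel, and Schöll [4] studied this scheme in a Lang-Kobayashi model [5] with internal dispersive feedback [6]. They computed domains in which the cw state is linearly stable. Their nonlinear simulations showed that periodic and chaotic attractors coexist with the stabilized state. As a remedy they proposed a slow current ramp, which succeeded in part of the linear domain of control.

Related work gives bounds on the feedback strength that exclude external cavity modes [7,8], and studies the local stability and bifurcations of lasers locked to high-finesse resonators [9,10,11]. Sieber [12] reduced laser models with slow carriers to invariant manifolds that attract locally. To our knowledge, no choice of resonator has been shown to remove all competing attractors of a self-pulsating laser.

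In this work, we prove such a global result for the model and controller of Ref. [4]. We use the phase $\varphi=-\arctan\alpha$, known from the minimum-linewidth mode of a laser with feedback [13]. A narrow resonator acts almost like a first-order filter, a familiar tool for stabilizing steady states [14]. The main step is an invariant quadratic cone in the sense of Smith [15] and Forni and Sepulchre [16]. As in the criteria of Freedman and Zames [17], it needs only a one-sided bound on the variation of a gain. The laser supplies this bound, because the inversion may fall abruptly but can only rise slowly.

Section II introduces the model, and Sec. III treats the linearization. The main theorem is stated in Sec. IV. Its proof occupies Secs. V–VII, which deal with the cone, the absence of multistability, and turn-on. Section VIII concludes.

## II. The model

With time measured in units of twice the photon lifetime, the equations of Ref. [4] for the field $E$ and the inversion $n$ are

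$$
\begin{aligned}
\dot E&=(1+i\alpha)nE-Ke^{-i\varphi}\,[E(t-\delta)-f(t-\delta)],\\
\dot n&=\frac2T\left[I-n-(1+n)k(n)|E|^2\right],\\
f(t+\tau)&=Rf(t)+(1-R)E(t).
\end{aligned}\tag{1}
$$

Here $f$ is the field stored in the resonator. Iterating its equation gives $E(t)-f(t)=\sum_{m\ge0}R^m[E(t-m\tau)-E(t-(m+1)\tau)]$, the usual form of the control force.

The control parameters are the strength $K\ge0$, the phase $\varphi$, the delay $\tau$, the memory parameter $|R|<1$, and the latency $\delta\geq 0$. The laser has excess current $I>0$, lifetime ratio $T$, and linewidth enhancement factor $\alpha\ge0$. We write $s=1+i\alpha$. On $[-1,I]$ the gain function is assumed to satisfy

$$
k(0)=1,\qquad 0<k_-\le k(n)\le k_+,\qquad |k(n)-k(n')|\le L|n-n'|,\qquad L\ge1. \tag{2}
$$

This includes the Lorentzian of Refs. [4,6].

Outside Sec. III we take $\delta=0$, as in the nonlinear simulations of Ref. [4]. An initial state is then a point

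$$
\bigl(E(0),\,n(0),\,f|_{[0,\tau)}\bigr)\in\mathcal X=\mathbb C\times(-1,I)\times L^\infty(0,\tau).
$$

The interval $(-1,I)$ is invariant, and the field equations are linear with bounded coefficients. Hence solutions exist for all $t\geq0$ and depend continuously on the initial state. The steady states of interest are the *cw states* $E=f=\sqrt I e^{i\psi}$, $n=0$, and the *off state* $E=f=0$, $n=I$.

## III. Linearization around the lasing fixed point

In this section $k$ is differentiable at $0$. As in Ref. [4], let

$$
\Omega_0^2=I/T,\qquad \Gamma=[1+I+Ik'(0)]/T .
$$

The solitary laser is unstable for $\Gamma<0$. With $E=\sqrt I(1+\xi)$, the linearized carrier equation is $\dot n=-2\Gamma n-4\Omega_0^2\,\mathrm{Re}\,\xi$. An exponential ansatz for $\xi$, $\bar\xi$, and $n$ gives

$$
\Psi(\Lambda):=(\Lambda+2\Gamma)Z_+Z_-+2\Omega_0^2(sZ_-+\bar sZ_+)=0,\qquad
Z_\pm=\Lambda+Ke^{\mp i\varphi}e^{-\Lambda\delta}\frac{1-e^{-\Lambda\tau}}{1-Re^{-\Lambda\tau}} .\tag{3}
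$$

The root $\Lambda=0$ reflects the phase symmetry. The characteristic equation in Ref. [4] has the opposite sign of $\alpha\sin\varphi$, which amounts to $\varphi\to-\varphi$. We keep the sign that follows from Eq. (1).

**Proposition 1.** *Let $\Gamma<0$ and*

$$
T<\frac{[1+I+Ik'(0)]^2}{2I(1+|s|)} .\tag{4}
$$

*Then Eq. (3) has a positive root for all control parameters with $\cos\varphi\ge0$.*

*Proof.* For real $\Lambda>0$ we have $Z_-=\bar Z_+$ and $\mathrm{Re}\,Z_+\ge\Lambda$. Thus $1/Z_+$ lies in the disk with diameter $[0,1/\Lambda]$, and

$$
\frac{\Psi}{|Z_+|^2}=\Lambda+2\Gamma+4\Omega_0^2\,\mathrm{Re}\frac{s}{Z_+}\le\Lambda+2\Gamma+\frac{2\Omega_0^2(1+|s|)}{\Lambda}.
$$

By Eq. (4), this is negative at $\Lambda=|\Gamma|$. The left side is positive for large $\Lambda$. ∎

The restriction on the phase cannot be dropped. A short delay acts as derivative feedback [18], which can cancel the leading term of $Z_\pm$.

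**Proposition 2.** *Fix any $\Gamma\in\mathbb R$ and $\Omega_0>0$. Choose $R=\delta=0$ and*

$$
Ke^{-i\varphi}=-\frac1\tau+\frac{\mu\beta}{2},\qquad \beta=\Bigl(\frac{8\Omega_0^2}{\tau}\Bigr)^{1/3},\qquad \mu=1+2i(1+\alpha).
$$

*For all small $\tau$, the root $\Lambda=0$ is simple and all other roots have negative real part.*

*Proof.* Put $\Lambda=\beta x$, $p=\tau\beta x$, $h_0=(1-e^{-p})/p$, and $h_1=2(1-h_0)/p$. Both functions are entire and equal $1$ at $p=0$. Then $Z_\pm=\tfrac12\tau\beta^2xY_\pm$ with $Y_+=xh_1+\mu h_0$ and $Y_-=xh_1+\bar\mu h_0$. After removal of the factor $x$, Eq. (3) becomes

$$
x(x+2\Gamma/\beta)Y_+Y_-+\tfrac12(sY_-+\bar sY_+)=0. \tag{5}
$$

For $\mathrm{Re}\,p\ge0$ and $p\ne0$ we have $|h_0|<1$ and $|h_0|\le2/|p|$. Hence $|h_1|\ge c/(1+|p|)$ and $|h_0|\le C|h_1|$ with absolute constants. Suppose that $\tau\beta\le1$, $\mathrm{Re}\,x\ge0$, and $|x|$ is large. Then $|Y_\pm|\ge|xh_1|/2\ge c/4$, so Eq. (5) would imply $|x(x+2\Gamma/\beta)|\le4|s|/c$. Therefore the roots with $\mathrm{Re}\,x\ge0$ stay bounded as $\tau\to0$.

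On bounded sets, the left side of Eq. (5) converges uniformly to

$$
x^4+2x^3+|\mu|^2x^2+x+a_0,\qquad a_0=1+2\alpha(1+\alpha).
$$

Its coefficients are positive, and $2|\mu|^2-1-4a_0=5+8\alpha>0$. By the Routh-Hurwitz criterion it has no root with $\mathrm{Re}\,x\ge0$. The same then holds for Eq. (5) at small $\tau$. ∎

Thus even unstable nodes can be stabilized linearly, with $\varphi\approx\pi$ and $K\approx1/\tau$.

## IV. Global domain of control

**Theorem.** *There is a constant $c_0>0$, depending only on $\alpha$, $I$, $k_-$, and $k_+$, with the following property. Let $k$ satisfy Eq. (2), and let*

$$
0<\kappa\le\frac{c_0}{L},\qquad T\ge\frac1{c_0\kappa^2}.
$$

*Choose $\delta=0$ and*

$$
K=\kappa\sqrt{1+\alpha^2},\qquad |\varphi+\arctan\alpha|\le\frac{c_0}{\kappa\sqrt T},\qquad 0<\tau\le c_0\kappa,\qquad
\frac{2(1+I)}{\kappa T}\le\frac{-\ln R}{\tau}\le\frac{4(1+I)}{\kappa T}.\tag{6}
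$$

*Then:*

*(a) Every solution of Eq. (1) starting in $\mathcal X$ converges either exponentially to a cw state or to the off state.*

*(b) Every cw state is Lyapunov stable.*

*(c) The initial states leading to cw emission form an open dense subset of $\mathcal X$. It contains every state with an empty resonator, $f|_{[0,\tau)}=0$, and $E(0)\ne0$.*

In particular, there are no external cavity modes and no periodic, quasiperiodic, or chaotic pulsations.

Taking $\kappa=c_0/L$, global control is possible for all $T\ge L^2/c_0^3$, with $\cos\varphi>0$. Conversely, if $k'(0)=-L$ and $L>1+1/I$, Proposition 1 rules out even local control with $\cos\varphi\geq0$ for $T<(IL-I-1)^2/[2I(1+|s|)]$. For these phases the order $L^2$ is therefore optimal.

The mechanism is as follows. The resonator stores a slowly varying copy $F$ of the field, and the laser tends to follow $E\approx F/(1-n/\kappa)$. The intensity then rises with $n$ steeply enough to outweigh any negative slope of $k$. The difficulty is that $E$ does not follow $F$ during large pulses or near darkness.

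### A. Scaling

Put $n=\kappa\nu$, replace $(E,f)$ by $\sqrt I(E,f)$, and use $\kappa t$ as the new time. Define

$$
\sigma=\kappa\tau,\qquad R=e^{-b\sigma},\qquad \chi=-\varphi-\arctan\alpha,\qquad \gamma=\frac{2I}{T\kappa^2b},\qquad \vartheta=\sqrt{2|s|\sigma}.
$$

Equation (1) becomes

$$
E'=s\left[\nu E-e^{i\chi}(E-f)\right],\qquad \nu'=b\left(u-v|E|^2\right),\tag{7}
$$

with $u=\gamma(1-n/I)$, $v=\gamma(1+n)k(n)$, and resonator delay $\sigma$.

By Eq. (6), $I/[2(1+I)]\le\gamma\le I/(1+I)$. Hence $0<u\le1$ and $0<v\le Ik_+$. In particular,

$$
\nu'\le b. \tag{8}
$$

We write $d=\nu-1$. For $\kappa\leq 1$ we have $|d|\le D:=(2+I)/\kappa$.

From now on, $C$ and $c$ denote positive constants depending only on $\alpha,I,k_\pm$, whereas $C_*$ may depend on all parameters. The four quantities

$$
\kappa L,\qquad b,\qquad |\chi|/\sqrt b,\qquad \vartheta D \tag{9}
$$

tend to zero with $c_0$, uniformly under the hypotheses of the theorem. We assume finitely many times that they are small, which fixes $c_0$. Differential relations hold almost everywhere.

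### B. The resonator memory

Let $\|\cdot\|$ be the supremum norm on the first round trip $[0,\sigma)$. Define $F$ by

$$
F'=b(E-F),\qquad F(0)=\frac1\sigma\int_0^\sigma f\,dt,
$$

and put $r=f-F$.

**Lemma 1.** *There are a primitive $P$ of $r$ and functions $z,y\ge0$ such that*

$$
\begin{aligned}
|sP|&\le\vartheta z,& z'&=-bz+\vartheta b|E|,& z(0)&\le C_*\|f\|,\\
|r|&\le\vartheta y,& y'&=-by+\vartheta b|E'/s|,& y(0)&\le C_*\|f-E(0)\|.
\end{aligned}
$$

*Proof.* Let $a(t)=R^{\lfloor t/\sigma\rfloor}$ and $e_b(t)=e^{-bt}$. For $b\sigma\le1$, the difference $j=a-e_b$ satisfies $0\le j\le2b\sigma e_b$, and $a\le3e_b$.

Let $f_0$ be the periodic extension of $f|_{[0,\sigma)}$, and let $*$ denote convolution on $[0,t]$. Iterating the resonator equation and solving the equation for $F$ give

$$
E-f=(a*E)'-af_0,\qquad E-F=(e_b*E)'-e_bF(0).
$$

Subtracting, we obtain

$$
r=-(j*E)'+af_0-e_bF(0)=-j*E'+a[f_0-E(0)]-e_b[F(0)-E(0)].
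$$

Take $P=-j*E-\int_t^\infty[af_0-e_bF(0)]\,dt'$. Then

$$
|P|\le2b\sigma\,e_b*|E|+4b^{-1}\|f\|e_b,\qquad
|r|\le2b\sigma\,e_b*|E'|+4\|f-E(0)\|e_b .
$$

Define $\vartheta z/|s|$ and $\vartheta y$ as these two right-hand sides. ∎

The corrected field $A=E-se^{i\chi}P$ satisfies

$$
A'=s(dE+F+g),\qquad |A-E|\le\vartheta z,\qquad g:=(1-e^{i\chi})(E-F),\qquad |g|\le|\chi||E-F|. \tag{10}
$$

## V. An invariant cone

Set $\zeta=1/(8D)$ and $b_1=(1-\zeta)b$, and define

$$
Q=b\,\mathrm{Re}\frac{\bar FA}{s}-\frac d2|F|^2-bz^2,\qquad
S=\frac{b^2|E|^2}{2|s|^2}+\frac b4|F|^2 .
$$

**Lemma 2.** *Along every solution,*

$$
Q'+2b_1Q\ge S+\zeta b^2z^2. \tag{11}
$$

*Proof.* When $Q$ is differentiated, the terms containing $d\,\mathrm{Re}(\bar FE)$ cancel. This is where the choice of phase enters. What remains is

$$
Q'+2bQ=b^2\,\mathrm{Re}\frac{(\bar E+\bar F)A}{s}+\Bigl(b-\frac{\nu'}2\Bigr)|F|^2+b\,\mathrm{Re}(\bar Fg)-2\vartheta b^2z|E| .
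$$

Subtract $2\zeta bQ$, and use Eq. (8), $\mathrm{Re}(1/s)=|s|^{-2}$, and $\zeta|d|\le1/8$. This gives

$$
\begin{aligned}
Q'+2b_1Q\ge{}&\frac{b^2|E|^2}{|s|^2}+\frac{3b}8|F|^2+2\zeta b^2z^2\\
&-3\vartheta b^2z|E|-b^2|F|(|E|+\vartheta z)-b|\chi||F|(|E|+|F|).
\end{aligned}
$$

In the variables $b|E|$, $\sqrt b|F|$, and $\sqrt\zeta\,bz$, the second line is a quadratic form with coefficients $O(\vartheta/\sqrt\zeta+\sqrt b+|\chi|/\sqrt b)$. These are small by Eq. (9), and Eq. (11) follows. ∎

Since $e^{2b_1t}Q$ is nondecreasing, there are two cases.

In the first case, $Q\le0$ for all $t$. Then

$$
\int_0^\infty e^{2b_1t}\bigl(|E|^2+|F|^2+z^2\bigr)dt\le C_*|Q(0)|\le C_*\bigl(|E(0)|+\|f\|\bigr)^2. \tag{12}
$$

The functions $A$, $F$, $z$ and their derivatives are square integrable, so all three tend to zero. Hence $E\to0$, and Eq. (1) gives $f\to0$ and $n\to I$. The solution converges to the off state.

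In the second case, $Q>0$ from some time on. We say that the solution has *entered the cone*. Section VI shows that it then converges to a cw state.

For that purpose we record how fast $Q$ grows. Since $\vartheta|F|z-z^2\le|F|^2$, we always have

$$
Q\le b|F||E|+(b-d/2)|F|^2. \tag{13}
$$

Inside the cone put $G=S/(bQ)$. Then Eq. (11) gives $(\ln Q)'\ge b(G-2)$. With $d_-=\max(-d,0)$,

$$
G\ge\frac{|F|^2}{4Q},\qquad G\ge\frac1{2d_-+C\sqrt b},\qquad G\ge\frac{d}{2|s|^2b}\quad\text{if }d\ge4b. \tag{14}
$$

The first bound is immediate. The second follows from Eq. (13), because $b|E||F|\le CS/\sqrt b$ and $|F|^2\le4S/b$. For the third, Eq. (13) gives $Q\le b|F||E|-d|F|^2/4\le b^2|E|^2/d$.

## VI. Absence of delay-induced multistability

### A. Decay of large pulses

**Lemma 3.** *There are a constant $C$ and a compact rectangle $\mathcal R\subset(-\infty,1)\times(0,\infty)$, with $(0,1)$ in its interior, such that every solution entering the cone eventually satisfies*

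$$
(\nu,|F|)\in\mathcal R,\qquad |E|\le C. \tag{15}
$$

*Both depend only on $\alpha,I,k_\pm$.*

*Proof. Step 1: constants.* The ratio $w=u/v$ satisfies

$$
w\le w_+:=\frac{2(1+1/I)}{k_-}\ \text{ for }n\ge-\tfrac12,\qquad
w\ge w_-:=\frac1{2(1+I)k_+}\ \text{ for }n\le\tfrac I2 .
$$

Since $\kappa$ is small, both bounds hold on any fixed interval of $\nu$, and $v\ge c$ there. Fix

$$
\ell=\frac{w_-}{30(2w_++w_-)},\qquad\theta=\frac{\ell w_-}3,\qquad B=2+\frac{|s|^2}{\ell},\qquad m=B+2 .
$$

By Eq. (10) and Lemma 1,

$$
\begin{aligned}
\Bigl(\frac{|A|^2}2+\frac{z^2}{2b}\Bigr)'&\le d|E|^2+|s||E|(|F|+|g|)+|s|\vartheta z(D|E|+|F|+|g|)-z^2+\vartheta z|E|\\
&\le(d+\ell)|E|^2+(B-1)|F|^2-\frac{z^2}2 .
\end{aligned}\tag{16}
$$

The last step uses Young's inequality and the smallness of $\chi$ and $\vartheta D$. We also have $(|F|^2)'\le b(|E|^2-|F|^2)$.

*Step 2: two auxiliary functions.* Let $\Sigma=\int_0^\nu dx/v$ and $\Pi=\int_0^\nu x\,dx/v$. Equation (7) gives $\Sigma'=b(w-|E|^2)$ and $\Pi'=\nu\Sigma'$. Define

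$$
\begin{aligned}
H&=\tfrac12b|A|^2+\tfrac12z^2+B|F|^2+\Pi,\\
U_1&=H+(m-1)\Sigma,\\
U_2&=H-B|F|^2+(\ell-1)\Sigma-\theta\ln Q .
\end{aligned}
$$

The logarithm plays the same role as in the Toda potential of a solitary laser [19].

We have $\Pi\ge c\nu^2$. Splitting the integral at $|x|=2m$ gives $|\Sigma|\le\Pi/(2m)+C$. Therefore

$$
|U_1-H|\le\tfrac12H+C,\qquad -C\le U_2+\theta\ln Q\le2H+C,\qquad Q\le C(1+H)^{3/2}. \tag{17}
$$

From Eq. (16),

$$
U_1'/b\le(d+m)w-|E|^2-|F|^2-\tfrac12z^2,\qquad
U_2'/b\le(d+\ell)w+B|F|^2+2\theta-\theta G. \tag{18}
$$

We claim that $(d+\ell)w+3\theta\le\theta G/2$. There are three ranges of $d$.

- If $d\le-2\ell$, the left side is at most $-\ell w_-+3\theta=0$.
- If $-2\ell\le d\le\ell$, it is at most $\ell(2w_++w_-)=w_-/30$. Here Eq. (14) gives $G\ge1/(5\ell)$, so $\theta G/2\ge w_-/30$.
- If $d\ge\ell$, it is at most $(2w_++w_-)d$. The third bound in Eq. (14) suffices, because $b$ is small.

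Consequently $U_2'/b\le-\theta+B|F|^2-\theta G/2$. The first bound in Eq. (14) now gives

$$
U_2'\le-\theta b\qquad\text{whenever }Q\le q_0:=\theta/(8B). \tag{19}
$$

For $U=U_1+U_2/(4B)$ we obtain

$$
U'/b\le(d+m)w-\frac{\theta G}{8B}-|E|^2-\tfrac34|F|^2-\tfrac12z^2 .
$$

The first two terms together are at most $C-c|\nu|$. For $d\le-m$ this follows from $w\ge w_-$, and for $d\ge1$ from Eq. (14). In between they are bounded above. So $U'\le-b$ unless $\nu$, $E$, $F$, and $z$ are bounded by a constant, in which case $H$ is bounded too. Thus there is a constant $H_0$ with

$$
U'\le-b\qquad\text{whenever }H>H_0. \tag{20}
$$

*Step 3: combining them.* Consider

$$
\tilde U=\max\{U,\;U_2/(2B)-M\}.
$$

Suppose that the second entry attains the maximum. Then $U_2/(4B)\ge U_1+M$, and Eq. (17) gives $-\theta\ln Q/(4B)\ge M-C$. We fix the constant $M$ so large that this implies $Q\le q_0$. Then Eq. (19) applies.

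If the first entry attains the maximum, then $U\le2U_1+M\le3H+C$. So Eq. (20) applies as soon as $\tilde U$ exceeds some constant $M'$.

Hence $\tilde U'\le-cb$ whenever $\tilde U>M'$, and eventually $\tilde U\le M'$. By Eq. (17), $U\ge H/2-C-C\ln(1+H)$ and $U_2\ge-C-\theta\ln Q$. We conclude that eventually

$$
H\le H_1,\qquad Q\ge q_1>0,
$$

with constants that do not depend on the small quantities (9).

*Step 4: conclusion.* Now $b|F||A|\le2\sqrt b\,H_1\le q_1/2$. The definition of $Q$ yields $(1-\nu)|F|^2\ge q_1$. Since $\nu$ and $|F|$ are bounded by $H\le H_1$, the pair $(\nu,|F|)$ lies in a rectangle of the required kind.

In particular $d\le-c$. Since $d$, $F$, and $z$ are bounded, Eq. (10) gives $|A|'\le(d+|s\chi|)|A|+C$. Thus $A$, and with it $E$, is eventually bounded by a constant. ∎

### B. Convergence to cw emission

Assume Eq. (15), with $C\geq2$, and put

$$
\rho=|F|,\qquad \Delta=|\nu|+|\rho-1|,\qquad X=dE+F .
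$$

Then $E=(F-X)/(1-\nu)$ and $E-F=(\nu F-X)/(1-\nu)$. Using Eq. (2), we find

$$
\frac{\rho'}b=\frac{\nu\rho}{1-\nu}+O(|X|),\qquad
\frac{\nu'}b=\gamma\Bigl[1-\frac{\rho^2}{(1-\nu)^2}\Bigr]+O(|X|+\kappa L|\nu|). \tag{21}
$$

First omit the error terms, and consider

$$
V_0=\frac{\rho^2-1}2-\ln\rho+\frac1\gamma\Bigl(\frac{\nu^2}2-\frac{\nu^3}3\Bigr).
$$

On $\mathcal R$ we have $c\Delta^2\le V_0\le C\Delta^2$. Direct differentiation gives

$$
\frac{V_0'}{b}=-\frac{\nu^2(2-\nu)}{1-\nu}\le-\nu^2,\qquad
\frac{[\nu(\rho^2-1)]'}{b}=-\gamma(\rho^2-1)^2+O(|\nu|\Delta).
$$

For a small constant $\eta>0$, the function $V=V_0+\eta\nu(\rho^2-1)$ therefore satisfies

$$
c\Delta^2\le V\le C\Delta^2,\qquad |\nabla V|\le C\Delta,\qquad V'\le-cb\Delta^2 .
$$

Restoring the error terms in Eq. (21), with $\kappa L$ small, we get

$$
V'\le b\left(-c\Delta^2+C|X|^2\right). \tag{22}
$$

Next, $E'=s(X+g+e^{i\chi}r)$, so that

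$$
X'=sd\,(X+g+e^{i\chi}r)+\nu'E+b(E-F).
$$

Here $-C\le d\le-c$ and $|r|\le\vartheta y$. Moreover, $|g|$, $|\nu'|$, and $b|E-F|$ are all at most $C\sqrt b(\Delta+|X|)$. Together with Lemma 1, this gives

$$
(|X|^2)'\le-c|X|^2+C(b\Delta^2+\vartheta^2y^2),\qquad
(y^2)'\le-by^2+C\vartheta^2b(|X|^2+\Delta^2). \tag{23}
$$

Let $W=V+Nb|X|^2+y^2$. Choose the constant $N$ so large that Eq. (23) absorbs the last term of Eq. (22). For small $b$ and $\vartheta$,

$$
W'\le-cb\left(\Delta^2+|X|^2+y^2\right)\le-cbW. \tag{24}
$$

Thus $\Delta$, $X$, and $y$ decay exponentially, and so do $E-F$, $f-F$, and $F'$. Hence $F$ converges to a point of the unit circle, and the solution converges exponentially to a cw state. This proves part (a).

An initial state near a cw state has small $W(0)$, by Lemma 1. Sufficiently small $W$ implies Eq. (15), so Eq. (24) holds from $t=0$ on. The total change of $F$ is then at most $C_*\sqrt{W(0)}$. This proves part (b). It also shows that a neighborhood of the cw circle is attracted to the circle.

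## VII. Turn-on dynamics

Suppose that the resonator is empty at $t=0$ and that $E(0)\ne0$. Then $F(0)=z(0)=0$, so $Q(0)=0$, while $S(0)>0$. By Lemma 2 the solution enters the cone immediately, and it converges to a cw state. The feedback may therefore be switched on at any instant of a pulsation, and the current may be raised to its final value in one step.

The basin of cw emission is open, by continuous dependence and the last statement of Sec. VI. It remains to prove that it is dense. Suppose instead that all states in some nonempty open set lead to the off state.

The map that advances a state by one round trip is open. Indeed, given the final values of $E$ and $\nu$ and the new resonator field $f_1$, substitute $f=[f_1-(1-R)E]/R$ in Eq. (7) and integrate backward. This yields a continuous local inverse.

Applying the map repeatedly, we find for every $\epsilon>0$ a nonempty open set of states that lead to the off state and satisfy $|E(0)|+\|f\|\le\epsilon$. Their solutions never enter the cone, so they obey Eq. (12).

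Choose two of these states that differ only in $E(0)$. Label the solutions $1$ and $2$, and put $\tilde E=E_1-E_2$ and $\tilde\nu=\nu_1-\nu_2$. Since $u$ is decreasing and $v$ is Lipschitz,

$$
|\tilde\nu|'\le C_*\left[|E_2|^2|\tilde\nu|+(|E_1|+|E_2|)|\tilde E|\right],\qquad\tilde\nu(0)=0 .
$$

Let $J=\int_0^\infty e^{2b_1t}|\tilde E|^2dt$, which is finite and positive. For $\epsilon\leq1$, Gronwall's inequality and Eq. (12) give

$$
\sup_t|\tilde\nu|^2\le C_*\epsilon^2J. \tag{25}
$$

The difference of the two fields solves the linear field equations with coefficient $\nu_1$, an empty initial resonator, and the extra force $s\tilde\nu E_2$. Form $\tilde F$, $\tilde S$, and $\tilde Q$ for this difference. Then $\tilde Q(0)=0$, and the proof of Lemma 2 gives

$$
\tilde Q'+2b_1\tilde Q\ge\tilde S-b|\tilde F||\tilde\nu E_2|\ge\frac{b^2|\tilde E|^2}{2|s|^2}-b|\tilde\nu E_2|^2 .
$$

By Eqs. (12) and (13), $e^{2b_1t}\tilde Q$ is bounded above by an integrable function, so its lower limit is at most zero. Integration and Eq. (25) yield

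$$
J\le C_*\sup_t|\tilde\nu|^2\int_0^\infty e^{2b_1t}|E_2|^2dt\le C_*\epsilon^4J .
$$

This is impossible for small $\epsilon$. Part (c) follows, and the theorem is proved. ∎

## VIII. Conclusion

The multistability found in Ref. [4] is not inherent in all-optical delayed feedback. A short, high-finesse resonator with phase near $-\arctan\alpha$ makes cw emission attract an open dense set of initial states, and all remaining solutions tend to the off state. The required lifetime ratio grows like the squared gain slope, and this order cannot be improved at phases with $\cos\varphi\ge0$. Near $\varphi=\pi$, linear stabilization has no such limit.

The constant $c_0$ has not been evaluated, and the proof makes it small. We therefore do not claim global convergence for the particular numerical example of Ref. [4], with $T=500$, although Proposition 2 applies to it. The global theorem also assumes zero latency and no bandpass filter or noise. Useful numerical values of $c_0$ and the inclusion of these effects remain open.
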